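\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\etop}{\overline{\operatorname{ent}}^{\,\operatorname{top}}}
\newcommand{\emu}{\overline{\operatorname{ent}}^{\,\mu}}
\newcommand{\Diff}{\operatorname{Diff}^{\infty}(M,\mu)}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{Slow entropy for Anosov-Katok diffeomorphisms\\ built from one twist}
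\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee, Kunde and Wei constructed weakly mixing Anosov-Katok diffeomorphisms, and non-standard realizations of circle rotations, with finite positive upper slow entropy at logarithmic and intermediate scales and, in finite regularity, at polynomial scale. We give a short self-contained proof of these results. One twist map replaces their three constructions. The same argument prescribes the value of the slow entropy at every subpolynomial scale $a(m)^t$.
\end{abstract}

\section{Introduction}

Entropy does not distinguish between systems whose orbit complexity grows subexponentially. The slow entropy of Katok and Thouvenot \cite{KT}, which is closely related to the complexity of Ferenczi \cite{Fe}, compares this growth with a chosen scale; see \cite{KKW} for a survey. It is known to be very flexible for abstract transformations \cite{Ad,BKW1}. For diffeomorphisms, a natural source of examples is the \emph{approximation by conjugation} (AbC) method of Anosov and Katok \cite{AK,FK}.

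Let $M$ be the disc, the annulus or the torus $\T^2$, with normalized area $\mu$. Banerjee, Kunde and Wei \cite{BKW} showed that AbC diffeomorphisms of $M$ can have finite positive upper slow entropy.\footnote{We follow the arXiv version of \cite{BKW} and call the five theorems of its introduction Theorems 1--5.} Their scales have the form $a(m)^t$, where $a(m)$ is $\ln m$, or $m$, or one of the \emph{intermediate} functions recalled in Section \ref{subsec:scales}. Building on \cite{FS,FSW}, they use three constructions, each with its own mechanism for separating orbits. The weakly mixing one also needs words selected by a large deviation estimate, and an inductive count of Hamming balls.

We obtain their existence theorems from one construction. Let $a:\N\to[1,\infty)$ be non-decreasing and unbounded, let $\tau>0$, and let $k\in\N\cup\{\infty\}$. We call $(a,\tau,k)$ \emph{admissible} if
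\begin{equation}\label{eq:admissible}
B(m):=a(m)^{\tau/2}\quad\text{satisfies}\quad B(m)^{j+1}=o(m)\quad\text{for every integer }1\le j\le k.
\end{equation}
We write $\etop_a$ and $\emu_a$ for the upper topological and upper measure-theoretic slow entropy at the scale $a(m)^t$.

\begin{maintheorem}[Theorems \ref{thm:top}, \ref{thm:wm}]\label{main:wm}
For every admissible $(a,\tau,k)$ there is a weakly mixing $C^k$ AbC diffeomorphism $T$ of $M$ with $\etop_a(T)=\emu_a(T)=\tau$.
\end{maintheorem}

\begin{maintheorem}[Theorems \ref{thm:top}, \ref{thm:rot}, \ref{thm:ue}]\label{main:rot}
For every admissible $(a,\tau,k)$ there is a $C^k$ AbC diffeomorphism $T$ of $M$, measure-theoretically isomorphic to an irrational circle rotation, with $\etop_a(T)=\tau$ and $\emu_a(T)=0$. If $M=\T^2$, then $T$ is uniquely ergodic, so the variational principle fails for $T$ at this scale.
\end{maintheorem}

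The logarithmic and intermediate scales are admissible with $k=\infty$ and any $\tau>0$. The polynomial scale is admissible with any finite $k$ and $0<\tau<2/(k+1)$. Hence Theorem \ref{main:wm} contains all five assertions of \cite[Theorem 1]{BKW}, and Theorem \ref{main:rot} contains \cite[Theorems 2, 3 and 4]{BKW}. Every numerical value obtained there is attained here, although by different maps; we do not recompute the entropies of the particular examples in \cite{BKW}.

The idea is as follows. At stage $n$ a standard conjugacy spreads horizontal circles evenly over $M$. Before it acts, we bend the circles by a small wave and apply a twist of strength $b$, where $b$ is chosen after the other maps have been fixed. Along the circle action, the horizontal separation of two points is then a cosine with amplitude proportional to $b|\zeta-\zeta'|$, for a certain complex coordinate $\zeta$. So the two orbits are almost independent unless $|\zeta-\zeta'|=O(1/b)$, which has probability $O(b^{-2})$. This one estimate gives weak mixing and the lower bounds for both entropies. A Lipschitz estimate gives the matching upper bound $O(b^2)$, and we take $b^2=a(q_{n+1})^\tau$, where $q_{n+1}$ is the next period. Confining the twists to thin strips turns the proof of Theorem \ref{main:wm} into that of Theorem \ref{main:rot}.

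Several ingredients come from earlier work. Quasi-rotations, and the shear that gives unique ergodicity, are taken from \cite{FS,FSW}. Fayad and Saprykina \cite{FS} already obtain weak mixing from a twist, which they compose with a cosine wave in their analytic examples. Passing orbit counts from periodic approximations to the limit follows \cite[Section 4.10]{KKW} and \cite{BKW}. For the Kantorovich distance in AbC constructions see, for example, \cite{De}. Other failures of the variational principle appear in \cite{KVW,COVZ}. What we add is the pair of matching bounds in Lemma \ref{lem:twist}, and an order of choices that makes all constants from earlier stages harmless.

The remaining result, \cite[Theorem 5]{BKW}, says that $C^\infty$ AbC diffeomorphisms have zero measure-theoretic slow entropy at polynomial scale. Its statement has no growth hypothesis, but its proof uses one, and Proposition \ref{prop:example} shows that some hypothesis is necessary. Under the growth condition of \cite[Section 2.5]{BKW}, recalled in \eqref{eq:growth} below, we obtain a stronger conclusion.

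\begin{maintheorem}\label{main:zero}
If a $C^\infty$ AbC diffeomorphism satisfies \eqref{eq:growth}, then both its upper topological and its upper measure-theoretic slow entropy vanish at polynomial scale.
\end{maintheorem}

\paragraph{Plan of the paper:} Section \ref{sec:prelim} contains the definitions and two standard lemmas, with proofs. In Section \ref{sec:top} we carry out the construction and compute its topological slow entropy. Sections \ref{sec:wm} and \ref{sec:rot} complete the proofs of Theorems \ref{main:wm} and \ref{main:rot}. Section \ref{sec:growth}, which they do not use, deals with Theorem \ref{main:zero}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Upper slow entropies}

Let $T$ be a homeomorphism of a compact metric space $(X,d)$ preserving a probability measure $\mu$. Let $N(T,m,\e)$ be the least number of sets needed to cover $X$, each of diameter at most $\e$ in the Bowen metric $\max_{0\le i<m}d(T^iz,T^iz')$. For a finite measurable partition $\mathcal P$, the Hamming distance between $z$ and $z'$ is the proportion of times $0\le i<m$ at which $T^iz$ and $T^iz'$ lie in different atoms. Let $S_{\mathcal P}(T,m,\e)$ be the least number of open Hamming balls of radius $\e$ whose union has measure greater than $1-\e$. At the scale $a(m)^t$, the definitions in \cite{KT,BKW} amount to
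\[
\etop_a(T)=\sup_{\e>0}\limsup_{m\to\infty}\frac{\ln N(T,m,\e)}{\ln a(m)},\qquad
\emu_a(T)=\sup_{\mathcal P}\sup_{0<\e<1}\limsup_{m\to\infty}\frac{\ln S_{\mathcal P}(T,m,\e)}{\ln a(m)}.
\]

\begin{lemma}[Goodwyn's inequality, \cite{KT}]\label{lem:goodwyn}
We have $\emu_a(T)\le\etop_a(T)$.
\end{lemma}

\begin{proof}
Given $\mathcal P$ and $\e$, choose a compact subset of each atom so that their union $K$ has measure greater than $1-\e^2/2$. Let $\e'>0$ be smaller than the distances between these subsets. By Markov's inequality, the points that spend less than $\e m/2$ of the times $0\le i<m$ outside $K$ form a set of measure greater than $1-\e$. Two such points at Bowen distance at most $\e'$ have Hamming distance less than $\e$. Thus $S_{\mathcal P}(T,m,\e)\le N(T,m,\e')$ for all $m$.
\end{proof}

\subsection{Spaces of diffeomorphisms and measures}

Put $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$, and let $\{x\}$ be the fractional part of $x$. We use coordinates $(x,y)\in\T\times[0,1]$ on $M$ and call $y$ the \emph{height}. On the torus $y$ is read modulo $1$, and on the disc $(x,y)$ is the point $\sqrt y\,e(x)$. In each case $\mu=dx\,dy$. Let $R_t(x,y)=(x+t,y)$, and let $\lambda_y$ be the measure $dx$ on the circle at height $y$.

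We scale the flat metric $d$ so that $\diam M\le1$ and $d(z,R_tz)\le|t|$. The maps $R_t$ are isometries. On $M\times M$ we use the sum metric. The uniform distance between maps is $d_0$. For $j\ge1$, $d_j$ is the usual complete metric on $C^j$ diffeomorphisms, which compares both the maps and their inverses.

The weak-$*$ topology on probability measures is induced by the Kantorovich distance
\[
d_K(\nu,\nu')=\sup\Big\{\int F\,d\nu-\int F\,d\nu' : \Lip(F)\le1\Big\}.
\]
Pushing forward by a map $G$ multiplies $d_K$ by at most $\Lip(G)$. The distance between two product measures is at most the sum of the distances between their factors. We write $\law_t c(t)$ for the distribution of $c(t)$ when $t$ is uniform on $\T$. Then $d_K(\law_tc(t),\law_tc'(t))\le\int d(c(t),c'(t))\,dt$.

\subsection{The AbC scheme and quasi-rotations}

We follow \cite[Section 2.3]{BKW}. Start with $H_0=\mathrm{id}$ and $T_0=R_{\alpha_1}$, where $\alpha_1=p_1/q_1$ and $q_1\ge2$. At stage $n$ choose $h_n\in\Diff$ commuting with $R_{\alpha_n}$, choose $l_n\in\N$, and put
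\[
q_{n+1}=l_nq_n^2,\qquad \alpha_{n+1}=\frac{p_{n+1}}{q_{n+1}}=\alpha_n+\frac1{q_{n+1}},\qquad H_n=H_{n-1}h_n,\qquad T_n=H_nR_{\alpha_{n+1}}H_n^{-1}.
\]
Note that $p_{n+1}=l_nq_np_n+1$ is coprime to $q_{n+1}$. If $\sum_n d_{j_n}(T_n,T_{n-1})<\infty$ for some integers $j_n\nearrow k$, then $T_n$ converges to an area-preserving $C^k$ diffeomorphism, called a \emph{$C^k$ AbC diffeomorphism}. In \cite[Section 2.5]{BKW} convergence is secured by requiring
\begin{equation}\label{eq:growth}
l_n\ge\lceil\|H_n\|_1\rceil\cdot\|H_n\|_{j_n+1}^{j_n+1},
\end{equation}
where $\|H\|_j$ is the larger of the $C^j$ norms of $H$ and $H^{-1}$.

The next lemma is the standard step of \cite{FS,FSW}.

\begin{lemma}\label{lem:quasi}
Let $H\in\Diff$, $0<\delta<\frac12$ and $q\in\N$ satisfy $\Lip(H)\le\delta q$. There is $\phi\in\Diff$, commuting with $R_{1/q}$ and changing the $x$-coordinate by at most $1/q$, such that $G=H\phi$ satisfies
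\begin{equation}\label{eq:quasi}
d_K(G_*\lambda_y,\mu)\le6\delta\qquad\text{and}\qquad\int_\T d\big(G(x,y),G(x,\tfrac12)\big)\,dx\le10\delta
\end{equation}
for all $y\in[\delta,1-\delta]$, and for all $y$ if $M=\T^2$.
\end{lemma}

\begin{proof}
A \emph{quasi-rotation} is a smooth area-preserving diffeomorphism of $[0,1]^2$ that is the identity near the boundary and the quarter turn $(\xi,y)\mapsto(1-y,\xi)$ on $[\delta,1-\delta]^2$. To obtain one, move the origin to the center of the square and let $E=(\xi^p+y^p)^{2/p}$. For large even $p$, the maximum $E_0$ of $E$ on the inner square is less than $\frac14$, while $E\ge\frac14$ on the outer boundary. On the punctured plane, the Hamiltonian flow of $E$ is transitive on each level curve and commutes with dilations and with the quarter turn. Hence the quarter turn is its time-$s_0$ map for some $s_0$. Take the time-one map of a Hamiltonian $\sigma(E)$, where $\sigma$ is smooth, $\sigma(E)=s_0E$ for $E\le E_0$, and $\sigma$ is constant on a neighborhood of $[\frac14,\infty)$. This map is linear near the origin, so it is smooth there too.

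Let $\phi$ act on each column $[i/q,(i+1)/q]\times[0,1]$ as a rescaled quasi-rotation. On $\T^2$, precompose it with the shear $(x,y)\mapsto(x,y+qx)$. In either case $\phi$ commutes with $R_{1/q}$ and preserves each column. For $y$ as in the statement, $\phi(x,y)$ has height $\{qx\}$ for all $x$ outside a set of measure $4\delta$. It is then within $1/q$ of $\gamma(x)=(x,\{qx\})$. Therefore
\[
\int_\T d\big(G(x,y),H\gamma(x)\big)\,dx\le4\delta+\Lip(H)/q\le5\delta,
\]
which gives the second inequality. Both $\law_x\gamma(x)$ and $\mu$ give each column mass $1/q$, with uniformly distributed height, so their distance is at most $1/q$. Thus $d_K(\law_xH\gamma(x),\mu)\le\delta$, and the first inequality follows.
\end{proof}

\subsection{Admissible scales}\label{subsec:scales}

If $\ln a(m)=o(\ln m)$, then \eqref{eq:admissible} holds for $k=\infty$ and all $\tau$. Since finitely many values of $a$ do not matter, this covers $a(m)=\ln m$. The intermediate scales $a^{\mathrm{int1},r}$ and $a^{\mathrm{int2},r}$ of \cite{BKW}, where $r\ge4$, are given by
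\[
\ln a(m)=\frac{\ln m}{\big[\Gamma_r^{-1}(\ln m/\ln q_*)\big]^{\kappa}},\qquad \Gamma_r(x)=\Gamma(x^{1/r}+1)^r,
\]
with a fixed $q_*>1$ and with $\kappa=1$ or $\kappa=(r-2)/r$, respectively. For large $m$ write $\ln m=\Gamma(v+1)^r\ln q_*$, where $v$ increases to infinity with $m$. Then
\[
\ln a(m)=v^{-\kappa r}\ln m=\Gamma(v)^r\,v^{(1-\kappa)r}\ln q_*.
\]
So $a$ is eventually increasing and unbounded, and $\ln a(m)=o(\ln m)$. Finally, for $a(m)=m$ and finite $k$, condition \eqref{eq:admissible} means $\tau<2/(k+1)$.

\section{Topological slow entropy for AbC diffeomorphisms with a twist}\label{sec:top}

\subsection{The twist}

\begin{lemma}\label{lem:twist}
Let $I\subset(0,1)$ be an open interval, $J\subset I$ a compact interval, $q\in\N$ and $\eta>0$. There are maps $f_b\in\Diff$, for real $b\ge1$, that commute with $R_{1/q}$, equal the identity outside $\T\times I$, and have the following properties. The implied constants depend only on $I,J,q,\eta$, and on $j$ or $\e$ where these occur.
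\begin{enumerate}[(i)]
\item $\Lip(f_b)=O(b)$, and $d_j(f_bR_tf_b^{-1},\mathrm{id})=O(b^{j+1}|t|)$ for every $j$.
\item For $\e,\rho>0$, the surface $M$ is a union of $O\big((1+b\min\{\rho,1\})^2\big)$ sets $Z$ such that $\diam f_bR_t(Z)\le\e$ for all $t\in[0,\rho]$.
\item $d_K(\law_tf_bR_tz,\lambda_y)\le\eta$ for every $z=(x,y)\in M$.
\item For every $z=(x,y)\in\T\times J$, all $z'=(x',y')\in\T\times J$ outside a set of measure $O(b^{-2})$ satisfy
\[
d_K\big(\law_t(f_bR_tz,f_bR_tz'),\ \lambda_y\times\lambda_{y'}\big)\le\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(I)$ with $\chi(y)=y$ on a neighborhood $U$ of $J$, and a multiple $Q$ of $q$ with $1/Q\le\eta/6$. Let $\psi$ be the time-$s$ map of the divergence-free vector field
\[
\dot x=\frac{\chi'(y)}{2\pi Q}\sin2\pi Qx,\qquad\dot y=-\chi(y)\cos2\pi Qx.
\]
We fix $s>0$ so small that $d_0(\psi,\mathrm{id})\le\eta/6$ and that trajectories from $\T\times J$ stay in $\T\times U$ up to time $s$. Define
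\[
g_b(x,y)=(x+b\chi(y),y),\qquad f_b=g_b\psi.
\]
These maps preserve area, commute with $R_{1/Q}$, and are compactly supported in $\T\times I$. Let $u(z)$ be the value of $\chi$ at the height of $\psi(z)$. Then $u$ is smooth and $R_{1/Q}$-invariant, and
\begin{equation}\label{eq:fb}
f_b(z)=R_{bu(z)}\psi(z).
\end{equation}
On $\T\times U$ we have $\ddot y=y\cos^22\pi Qx+y\sin^22\pi Qx=y$. Solving this equation gives
\begin{equation}\label{eq:u}
u(x,y)=y\cosh s-y\sinh s\,\cos2\pi Qx\qquad\text{for }y\in J.
\end{equation}

(i) Outside a fixed compact invariant annulus in $\T\times(0,1)$ we have $f_b=\mathrm{id}$, and on that annulus we may compute in the coordinates $(x,y)$. Every partial derivative of positive order of the maps $z\mapsto g_{\pm b}(z)$ and $(t,z)\mapsto g_b\psi R_t\psi^{-1}(z)$ is $O(b)$. In particular $\Lip(f_b)=O(b)$. By the chain rule, the derivatives of $f_bR_tf_b^{-1}=(g_b\psi R_t\psi^{-1})\circ g_{-b}$ of order one in $t$ and at most $j$ in $z$ are $O(b^{j+1})$. Now integrate from $0$ to $\pm t$.

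(ii) By periodicity we may assume $\rho\le1$. The function $u\circ R_t-u=\int_0^t(\partial_xu)\circ R_r\,dr$ has Lipschitz constant $O(|t|)$. Hence \eqref{eq:fb} gives, for $t\in[0,\rho]$,
\[
d(f_bR_tz,f_bR_tz')\le\operatorname{dist}\big(bu(z)-bu(z'),\Z\big)+C(1+b\rho)\,d(z,z').
\]
Cut $M$ into $O((1+b\rho)^2)$ pieces on which the last term is at most $\e/2$. Then split each piece into $\lceil2/\e\rceil$ parts according to the value of $bu$ modulo $1$.

(iii) Put $X_z(t)=x+t+bu(R_tz)$. By \eqref{eq:fb}, the point $f_bR_tz$ is within $\eta/6$ of $(X_z(t),y)$. Moreover,
\begin{equation}\label{eq:equivariant}
X_z(t+1/Q)=X_z(t)+1/Q.
\end{equation}
So if $F$ is $1$-Lipschitz, the average of $F(X_z(t+i/Q),y)$ over $0\le i<Q$ is a Riemann sum, within $1/Q$ of $\int F\,d\lambda_y$. Integrating in $t$ proves (iii).

(iv) Let $F$ be $1$-Lipschitz on $M\times M$, and put $\Phi(v)=\int_\T F\big((r,y),(r+v,y')\big)\,dr$. This function is $1$-Lipschitz on $\T$, and $\int\Phi=\int F\,d(\lambda_y\times\lambda_{y'})$. Averaging with \eqref{eq:equivariant} as in (iii), we get
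\begin{equation}\label{eq:reduce}
\Big|\int_\T F(f_bR_tz,f_bR_tz')\,dt-\int_\T\Phi\big(X_{z'}(t)-X_z(t)\big)\,dt\Big|\le\frac{2\eta}6+\frac2Q\le\frac{2\eta}3.
\end{equation}
Let $\zeta=y\,e(Qx)$ and $\zeta'=y'e(Qx')$. By \eqref{eq:u}, for some $c$ independent of $t$,
\[
X_{z'}(t)-X_z(t)=c+b\sinh s\cdot\operatorname{Re}\big((\zeta-\zeta')e(Qt)\big).
\]
This has the same law as $c+\beta\cos2\pi t$, where $\beta=b|\zeta-\zeta'|\sinh s$.

The law of $\cos2\pi t$ on $\R$ is absolutely continuous. By the Riemann--Lebesgue lemma, $\int_\T e(\ell\beta\cos2\pi t)\,dt\to0$ as $\beta\to\infty$ for each integer $\ell\ne0$. Hence there is $\beta_0=\beta_0(\eta)$ such that, for $\beta\ge\beta_0$, the law of $\beta\cos2\pi t$ modulo $1$ is within $\eta/3$ of Lebesgue measure on $\T$. The same then holds for its translates. Together with \eqref{eq:reduce}, this gives the required inequality unless $|\zeta-\zeta'|<\beta_0/(b\sinh s)$. On $\T\times J$ the map $z'\mapsto\zeta'$ is $Q$-to-one with Jacobian $2\pi Qy'$, which is bounded away from zero. So the exceptional $z'$ form a set of measure $O(b^{-2})$.
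\end{proof}

\subsection{The AbC construction}

Fix an admissible triple, let $B=a^{\tau/2}$, and put $\delta_n=2^{-n-1}$. The construction has two versions, which differ only in the following intervals:
\begin{align*}
\text{\emph{wide version:}}\quad&I_n=(0,1),&&J_n=[\delta_n,1-\delta_n];\\
\text{\emph{thin version:}}\quad&I_n=\big(\tfrac12-\tfrac{\delta_n}2,\tfrac12+\tfrac{\delta_n}2\big),&&J_n=\big[\tfrac12,\tfrac12+\tfrac{\delta_n}4\big].
\end{align*}
In both, $J_n\subset[\delta_n,1-\delta_n]$. Start with any $q_1\ge4$ and $p_1=1$. Suppose that $H_{n-1}$ and $\alpha_n$ have been defined, with $\Lip(H_{n-1})\le\delta_nq_n$.

\smallskip\noindent\emph{Step 1: the maps.} Apply Lemma \ref{lem:quasi} to $H_{n-1},\delta_n,q_n$ to get $\phi_n$ and $G_n=H_{n-1}\phi_n$. Then apply Lemma \ref{lem:twist} to $I_n,J_n,q_n$ and $\eta=\delta_n/\Lip(G_n)$ to get a family $f_b$.

\smallskip\noindent\emph{Step 2: candidates for $q_{n+1}$.} Call a multiple $q$ of $q_n^2$ a \emph{candidate} if
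\begin{equation}\label{eq:candidate}
B(q)\min\{m/q,1\}\le2B(m)\qquad\text{for all }m\in\N.
\end{equation}
There are infinitely many candidates. Indeed, $B(m)/m\to0$, so there are arbitrarily large $r$ with $B(r)/r\le B(m)/m$ for all $m\le r$. A multiple $q\in[r/2,r]$ of $q_n^2$ has $B(q)/q\le2B(r)/r$. This gives \eqref{eq:candidate} for $m\le q$, and monotonicity of $B$ gives it for $m>q$.

For a candidate $q$, set
\[
q_{n+1}=q,\qquad b=B(q),\qquad h_n=\phi_nf_b,\qquad\text{so that}\qquad H_n=G_nf_b.
\]
Since $\phi_n$ and $f_b$ commute with $R_{\alpha_n}$, we have
\begin{equation}\label{eq:Tn}
T_{n-1}=G_nR_{\alpha_n}G_n^{-1},\qquad T_n^i=G_nR_{i\alpha_n}\big(f_bR_{i/q}f_b^{-1}\big)G_n^{-1}.
\end{equation}
By Lemma \ref{lem:twist}(i) and \eqref{eq:admissible}, as $q\to\infty$,
\begin{equation}\label{eq:limit}
T_n\to T_{n-1}\ \text{ in $C^j$ for each finite }j\le k,\qquad\Lip(H_n)/q\to0.
\end{equation}
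By \eqref{eq:Tn} we also have $T_n^iH_n=G_nR_{i\alpha_n}f_bR_{i/q}$. Take the sets $Z$ of Lemma \ref{lem:twist}(ii) with $\e=\eta$ and $\rho=m/q$. Then $\diam T_n^i(H_nZ)\le\delta_n$ for $0\le i<m$. So \eqref{eq:candidate} gives a constant $C_n$, \emph{independent of $q$}, with
\begin{equation}\label{eq:cover}
N(T_n,m,\delta_n)\le C_nB(m)^2\qquad\text{for all }m\in\N.
\end{equation}
Enlarge $C_n$, still independently of $q$, so that the exceptional sets in Lemma \ref{lem:twist}(iv) have measure at most $C_n|J_n|\,b^{-2}$.

\smallskip\noindent\emph{Step 3: the choice of $q_{n+1}$.} First choose an integer $L_n>q_n$ with $B(L_n)^{1/n}\ge C_n$. Then use \eqref{eq:limit} to choose a candidate $q_{n+1}>L_n$ so large that
\begin{gather}
d_{\min\{n,k\}}(T_n,T_{n-1})<\delta_n,\qquad d_0(T_n^i,T_{n-1}^i)\le\delta_n\quad\text{for }0\le i\le L_n,\label{eq:choice1}\\
\max\{\Lip(G_n),\Lip(H_n)\}\le\delta_{n+1}q_{n+1}.\label{eq:choice2}
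\end{gather}
This completes stage $n$.

\smallskip
By \eqref{eq:choice1}, the maps $T_n$ converge to a $C^k$ AbC diffeomorphism $T$. We have $L_n<q_{n+1}<L_{n+1}$ and $\sum_{j>n}\delta_j=\delta_n$, so
\begin{equation}\label{eq:shadow}
d_0(T^i,T_n^i)\le\delta_n\qquad\text{for }0\le i\le L_{n+1}.
\end{equation}

\begin{remark}
The chain rule gives $\|H_n\|_j=O(b^j)$. So Step 3 can also arrange \eqref{eq:growth}, with $j_n=\min\{n,k\}$, whenever $k=\infty$, and at polynomial scale whenever $\tau<2/((k+1)^2+1)$. Thus we recover Theorems 1--4 of \cite{BKW} even if \eqref{eq:growth} is regarded as part of the definition of an AbC diffeomorphism.
\end{remark}

\subsection{Lower bounds for covering numbers}

Let $A_n=H_n(\T\times J_n)$, so that $\mu(A_n)=|J_n|$. Let $E_n(z,z')$ be the average of the Dirac masses at the points $(T^iz,T^iz')$, $0\le i<q_{n+1}$.

\begin{lemma}\label{lem:pairs}
For each $z\in A_n$, all $z'\in A_n$ outside a set of measure at most $\mu(A_n)B(q_{n+1})^{-2+1/n}$ satisfy $d_K(E_n(z,z'),\mu\times\mu)\le16\delta_n$.
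\end{lemma}

\begin{proof}
Write $z=H_nw$ and $z'=H_nw'$, where $w,w'$ have heights $y,y'\in J_n$. Discard those $w'$ that are exceptional for $w$ in Lemma \ref{lem:twist}(iv). Their measure is as claimed, because $C_n\le B(q_{n+1})^{1/n}$. For the remaining $w'$ we pass from $E_n(z,z')$ to $\mu\times\mu$ in four steps.
\begin{itemize}
\item Replacing $T$ by $T_n$ moves the measure by at most $2\delta_n$, by \eqref{eq:shadow}.
\item As $p_{n+1}$ and $q_{n+1}$ are coprime, the new measure is the law of $(H_nR_tw,H_nR_tw')$ for $t$ uniform on the multiples of $1/q_{n+1}$. Making $t$ uniform on $\T$ moves it by at most $2\Lip(H_n)/q_{n+1}\le\delta_n$.
\item By Lemma \ref{lem:twist}(iv), the result is within $\Lip(G_n)\eta=\delta_n$ of $(G_n)_*\lambda_y\times(G_n)_*\lambda_{y'}$.
\item By \eqref{eq:quasi}, this product is within $12\delta_n$ of $\mu\times\mu$.\qedhere
\end{itemize}
\end{proof}

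\begin{lemma}\label{lem:lower}
Let $\e_0=\frac12\iint d(z,z')\,d\mu(z)\,d\mu(z')$, and let $\mathcal P$ be the partition of $M$ into $\{0\le y<\frac12\}$ and its complement. For all large $n$,
\[
N(T,q_{n+1},\e_0)\ge B(q_{n+1})^{2-1/n},\qquad S_{\mathcal P}(T,q_{n+1},\tfrac15)\ge\big(\mu(A_n)-\tfrac15\big)B(q_{n+1})^{2-1/n}.
\]
\end{lemma}

\begin{proof}
The set $D$ of pairs lying in different atoms of $\mathcal P$ has $(\mu\times\mu)$-measure $\frac12$, and its boundary is null. So for large $n$, every probability measure within $16\delta_n$ of $\mu\times\mu$ gives $D$ mass greater than $\frac25$ and gives the function $d$ mean greater than $\e_0$. A non-exceptional pair in Lemma \ref{lem:pairs} therefore has Hamming distance greater than $\frac25$ and Bowen distance greater than $\e_0$ at time $q_{n+1}$.

Let $Z$ be a set of Bowen diameter at most $\e_0$, or a Hamming ball of radius $\frac15$. If $Z$ contains a point $z\in A_n$, then $Z\cap A_n$ lies in the exceptional set of $z$. Both bounds follow by comparing measures.
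\end{proof}

\subsection{Upper bounds and the value of the topological slow entropy}

\begin{theorem}\label{thm:top}
In both versions, $\etop_a(T)=\tau$.
\end{theorem}

\begin{proof}
For $L_n\le m\le L_{n+1}$, the estimates \eqref{eq:shadow} and \eqref{eq:cover} and the choice of $L_n$ give
\[
N(T,m,3\delta_n)\le N(T_n,m,\delta_n)\le C_nB(m)^2\le B(m)^{2+1/n}.
\]
These ranges cover all large $m$, and $3\delta_n$ is eventually below any fixed $\e$. Since $B^2=a^\tau$, we get $\etop_a(T)\le\tau$. Lemma \ref{lem:lower} gives the reverse inequality.
\end{proof}

\section{Slow entropy for the weakly mixing diffeomorphisms}\label{sec:wm}

\begin{theorem}\label{thm:wm}
In the wide version, $T$ is weakly mixing and $\emu_a(T)=\tau$.
\end{theorem}

\begin{proof}
Here $\mu(A_n)\to1$. So Lemma \ref{lem:lower} gives $\emu_a(T)\ge\tau$, while Lemma \ref{lem:goodwyn} and Theorem \ref{thm:top} give $\emu_a(T)\le\tau$.

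By Lemma \ref{lem:pairs} and Fubini's theorem, $d_K(E_n(z,z'),\mu\times\mu)\le16\delta_n$ on a set of pairs whose measure tends to $1$. Hence, for each Lipschitz function $F$ on $M\times M$, its Birkhoff averages of length $q_{n+1}$ under $T\times T$ converge in measure to $\int F\,d(\mu\times\mu)$. By the mean ergodic theorem, the projection of $F$ onto the invariant functions is constant. Lipschitz functions are dense in $L^2$, so $T\times T$ is ergodic. This means that $T$ is weakly mixing.
\end{proof}

Theorems \ref{thm:top} and \ref{thm:wm} prove Theorem \ref{main:wm}.

\section{Slow entropy for the realizations of circle rotations}\label{sec:rot}

\begin{theorem}\label{thm:rot}
In the thin version, $\alpha=\lim\alpha_n$ is irrational, $(T,\mu)$ is isomorphic to the rotation of $\T$ by $\alpha$, and $\emu_a(T)=0$.
\end{theorem}

\begin{proof}
We have $0<q_n\alpha-p_n\le2q_n/q_{n+1}\to0$, so $\alpha$ is irrational.

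Let $\theta_n(z)$ be the $x$-coordinate of $H_n^{-1}z$. Then $\theta_n$ sends $\mu$ to Lebesgue measure, and $\theta_n\circ T_n=\theta_n+\alpha_{n+1}$. Outside the strip $\T\times I_n$ we have $h_n=\phi_n$ and $H_n=G_n$. So $\theta_n$ and $\theta_{n-1}$ are within $1/q_n$ of each other outside a set of measure $\delta_n$. By the Borel--Cantelli lemma, for almost every $z$ the limit $\theta(z)=\lim\theta_n(z)$ exists and is within $2/q_{n+1}$ of $\theta_n(z)$ for all large $n$. The map $\theta$ also sends $\mu$ to Lebesgue measure.

The maps $T_n$ preserve $\mu$ and converge uniformly to $T$. Approximation by continuous functions therefore shows that $F\circ T_n\to F\circ T$ in $L^2$ for every $F\in L^2$. As $e(\theta_n)\to e(\theta)$ in $L^2$, it follows that $e(\theta_n)\circ T_n\to e(\theta)\circ T$. Hence $\theta\circ T=\theta+\alpha$ almost everywhere.

It remains to invert $\theta$. Substitute $z=H_n(x,y)$ and apply \eqref{eq:quasi} for $y\in[\delta_n,1-\delta_n]\setminus I_n$. The other heights have measure $3\delta_n$, so
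\[
\int_Md\big(z,G_n(\theta_n(z),\tfrac12)\big)\,d\mu(z)=\iint d\big(H_n(x,y),G_n(x,\tfrac12)\big)\,dx\,dy\le13\delta_n.
\]
This is summable, so $G_n(\theta_n(z),\frac12)\to z$ almost everywhere. For large $n$, replacing $\theta_n(z)$ by $\theta(z)$ causes an error of at most $2\Lip(G_n)/q_{n+1}\le\delta_n$, by \eqref{eq:choice2}. Thus $z=\lim G_n(\theta(z),\frac12)$ almost everywhere, and $\theta$ is an isomorphism.

Finally, $\emu_a$ is an isomorphism invariant. It vanishes for a rotation by Lemma \ref{lem:goodwyn}, because the covering numbers of an isometry do not depend on $m$.
\end{proof}

\begin{theorem}\label{thm:ue}
If $M=\T^2$, then $T$ is uniquely ergodic in both versions.
\end{theorem}

\begin{proof}
On the torus, \eqref{eq:quasi} holds at every height. Apply the four steps in the proof of Lemma \ref{lem:pairs} to a single orbit, using part (iii) of Lemma \ref{lem:twist} in place of (iv). For every $z\in M$ and every $1$-Lipschitz $F$ we get
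\[
\Big|\frac1{q_{n+1}}\sum_{0\le i<q_{n+1}}F(T^iz)-\int F\,d\mu\Big|\le\delta_n+\delta_n+\delta_n+6\delta_n.
\]
Integrating against a $T$-invariant probability measure $\nu$ gives $d_K(\nu,\mu)\le9\delta_n$ for all $n$. Hence $\nu=\mu$.
\end{proof}

Theorems \ref{thm:top}, \ref{thm:rot} and \ref{thm:ue} prove Theorem \ref{main:rot}.

\section{Growth of the conjugacies and polynomial slow entropy}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{main:zero}]
Since $j_n\to\infty$, condition \eqref{eq:growth} gives $\Lip(H_n)=q_{n+1}^{o(1)}$, and this is all we use. From $T_{j-1}=H_jR_{\alpha_j}H_j^{-1}$ we get $d_0(T_j^i,T_{j-1}^i)\le i\Lip(H_j)/q_{j+1}$. Given a large $m$, choose $n$ with $q_{n+1}\le m^2<q_{n+2}$. For $0\le i<m$,
\[
d_0(T^i,T_n^i)\le\sum_{j>n}\Lip(H_j)\,q_{j+1}^{-1/2},
\]
and the right side tends to $0$ as $m\to\infty$. If $\diam Z\le\e/(2\Lip(H_n))$, then $H_nZ$ has Bowen diameter at most $\e/2$ for $T_n$, and hence at most $\e$ for $T$ once $m$ is large. So $N(T,m,\e)=O(\Lip(H_n)^2)=m^{o(1)}$ for each fixed $\e$. Lemma \ref{lem:goodwyn} gives the measure-theoretic statement.
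\end{proof}

Smooth convergence alone does not suffice, as skew products show. This is consistent with \cite{HWY}, whose subpolynomial bound for smooth skew products concerns a lower limit in $m$.

\begin{proposition}\label{prop:example}
There is a $C^\infty$ AbC diffeomorphism of $\T^2$ whose upper topological and upper measure-theoretic slow entropies at polynomial scale both lie in $[\frac13,2]$.
\end{proposition}

\begin{proof}
At stage $n$ take $h_n(x,y)=(x,y+b\cos2\pi q_nx)$ and $q_{n+1}=b^2$, where $b$ is a large multiple of $q_n$. Below, constants may depend on $n$ but not on $b$. For every $j$ we have $d_j(h_nR_{1/q_{n+1}}h_n^{-1},\mathrm{id})=O(1/b)$. So by taking $b$ large at each stage, we get $C^\infty$ convergence and $d_0(T^i,T_n^i)\le2^{-n}$ for $0\le i\le q_{n+1}$. We may also assume $\Lip(H_n)/q_{n+1}\le2^{-n}$, because this ratio is $O(1/b)$.

Write $H_{n-1}(x,y)=(x,y+v(x))$. The heights of $H_nR_t(x,y)$ and $H_nR_t(x',y')$ differ by
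\[
y-y'+v(x+t)-v(x'+t)+\beta\cos2\pi q_n(t-t_0),\qquad\beta=b\,|e(q_nx)-e(q_nx')|,
\]
for some $t_0$. The terms before the cosine range over a compact family of continuous functions of $t$, and the Riemann--Lebesgue lemma is uniform on compact subsets of $L^1$. Hence there is $\beta_n$ such that, for $\beta\ge\beta_n$, the law of this difference modulo $1$ is within $2^{-n}$ of Lebesgue measure.

Let $\mathcal P$ be the partition into ten equal horizontal strips. Points in the same strip have height difference in $[-\frac1{10},\frac1{10}]$, an interval of length $\frac15$. So for large $n$, pairs with $\beta\ge\beta_n$ have Hamming distance at least $\frac12$ for $T$ at time $q_{n+1}$. For fixed $(x,y)$, the points $(x',y')$ with $\beta<\beta_n$ have measure $O(1/b)$. Thus Hamming balls of radius $\frac14$ have measure $O(1/b)$, and $S_{\mathcal P}(T,q_{n+1},\frac14)\ge b^{2/3}=q_{n+1}^{1/3}$ if $b$ was chosen large enough.

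On the other hand, $T$ has the form $(x,y)\mapsto(x+\alpha,y+w(x))$ with $w$ smooth. So $\Lip(T^i)$ grows at most linearly in $i$, and $N(T,m,\e)$ at most quadratically in $m$. Lemma \ref{lem:goodwyn} completes the proof.
\end{proof}

Question 1 of \cite{BKW} asks whether a $C^\infty$ AbC diffeomorphism can have finite positive upper topological slow entropy at polynomial scale. The answer is therefore no under \eqref{eq:growth}, and yes on the torus without it.

\begin{thebibliography}{99}

\bibitem{Ad} T. Adams, \emph{Genericity and rigidity for slow entropy transformations}, New York J. Math. 27 (2021), 393--416.

\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem{BKW1} S. Banerjee, P. Kunde and D. Wei, \emph{Slow entropy of some combinatorial constructions}, arXiv:2010.14472.

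\bibitem{BKW} S. Banerjee, P. Kunde and D. Wei, \emph{Slow entropy for some Anosov-Katok diffeomorphisms}, Discrete Contin. Dyn. Syst. 43 (2023), no. 1; arXiv:2109.08602.

\bibitem{COVZ} M. Cheng, C. Ospina, K. Vinhage and Y. Zhai, \emph{Slow entropy and variational dynamical systems}, arXiv:2405.11137.

\bibitem{De} Y. Delaporte, \emph{Analytic pseudo-rotations displaying ergodicity or emergence on the sphere and disk}, arXiv:2507.13029.

\bibitem{FK} B. Fayad and A. Katok, \emph{Constructions in elliptic dynamics}, Ergodic Theory Dynam. Systems 24 (2004), 1477--1520.

\bibitem{FS} B. Fayad and M. Saprykina, \emph{Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation number on the boundary}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 339--364.

\bibitem{FSW} B. Fayad, M. Saprykina and A. Windsor, \emph{Non-standard smooth realizations of Liouville rotations}, Ergodic Theory Dynam. Systems 27 (2007), 1803--1818.

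\bibitem{Fe} S. Ferenczi, \emph{Measure-theoretic complexity of ergodic systems}, Israel J. Math. 100 (1997), 189--207.

\bibitem{HWY} W. Huang, Z. Wang and X. Ye, \emph{Measure complexity and M\"obius disjointness}, arXiv:1707.06345.

\bibitem{KKW} A. Kanigowski, A. Katok and D. Wei, \emph{Survey on entropy-type invariants of sub-exponential growth in dynamical systems}, arXiv:2004.04655.

\bibitem{KVW} A. Kanigowski, K. Vinhage and D. Wei, \emph{Slow entropy of some parabolic flows}, arXiv:1711.09460.

\bibitem{KT} A. Katok and J.-P. Thouvenot, \emph{Slow entropy type invariants and smooth realization of commuting measure-preserving transformations}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 323--338.

\end{thebibliography}

\end{document}
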